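\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Banach spaces without almost contractive projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an equivalent norm on the real space $\ell_2$, as close as we wish to the
usual one, and a constant $c>0$ such that every projection of rank at least two, other than
the identity, has norm at least $1+c$. Such a norm exists on every separable superreflexive
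real space which has a complemented copy of $\ell_2$ and whose ball embeds uniformly in
Hilbert space. It follows that a rearrangement invariant space on $[0,1]$ has such a norm
if and only if it is superreflexive, and an Orlicz space on $[0,1]$ has one if and only if
it is reflexive.
\end{abstract}

\maketitle

\section{Introduction}

A large part of the isometric theory of Banach spaces consists in showing how rare
contractive projections are; see the survey \cite{survey}. The Hahn--Banach theorem always
provides those of rank one. By a theorem of Kakutani, a space of dimension at least three in
which every plane is the range of one is a Hilbert space. In $L_p$, $1<p<\infty$, $p\ne2$,
the only ones are weighted conditional expectations \cite{Ando}. Randrianantoanina
\cite{orlicz} proved that only averaging projections survive in real Orlicz sequence spaces
whose Orlicz function is smooth and far from the square function. All these spaces still have
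their band projections, and the arguments say nothing about a projection whose norm is
slightly larger than one.

It is natural to ask how far this scarcity can go. Call a projection {\it nontrivial} if its
rank is at least two and it is not the identity, and for $\dim X\ge3$ put
$$\sigma(X)=\inf\{\|P\| : P \text{ is a nontrivial projection on } X\}.$$
Bosznay and Garay \cite{BG} showed that $\sigma(X)>1$ for an open dense set of spaces of any
given finite dimension, and asked how large $\sigma(X)$ can be. Explicit estimates are in
\cite{K15,Epp}, and Kobos \cite{K26} recently obtained bounds independent of the dimension
for projections of bounded corank.

In finite dimensions the inequality $\sigma(X)>1$ follows by compactness from the absence of
nontrivial contractive projections. In infinite dimensions it does not. The closest earlier
result known to us is Enflo's example of a space with basis constant greater than one.

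\begin{theorem}\cite{Enflo}\label{enflo}
There are a separable infinite dimensional Banach space $B$, a plane $C\subset B$ and $c>0$
such that every finite rank projection on $B$, whose range contains a plane sufficiently
close to $C$, has norm at least $1+c$.
\end{theorem}

In Pisier's space \cite{Pisier} every finite rank projection $P$ satisfies
$\|P\|\ge\delta\sqrt{\operatorname{rank}P}$, which is no restriction when the rank is small.
In the space of Gowers and Maurey \cite{GM} every projection has finite rank or finite
corank, but this does not bound the norms of those that remain. We know of no earlier
infinite dimensional space with $\sigma(X)>1$.

In this paper we show that such spaces exist, and that they occur among the renormings of the
classical function spaces. Our main result, Theorem~\ref{main}, says that a separable
superreflexive real space has an equivalent norm with $\sigma>1$ as soon as it contains a
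complemented copy of $\ell_2$ and its ball embeds uniformly in Hilbert space. There is no
restriction on the rank, the corank or the position of the projection. The theorem applies to
$\ell_2$ itself, with a norm arbitrarily close to the Hilbertian one
(Corollary~\ref{hilbert}). Separability and superreflexivity are necessary
(Proposition~\ref{converse}). So for rearrangement invariant spaces on $[0,1]$, and in
particular for Orlicz spaces, we get a complete answer (Corollary~\ref{ri}).

As in \cite{Ando,orlicz,K15}, we start from the fact that a contractive projection constrains
the derivative of the norm at the points of its range. We look at the jumps of this
derivative, because a jump can be detected whatever smooth norm lies underneath. Jumps are
used in a similar spirit in Read's renorming of $c_0$ \cite{Read}. The proof has three parts.
First, if the range of an almost contractive projection crosses a prescribed hypersurface,
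then a small change of the norm forces prescribed functionals to almost vanish on its kernel
(Proposition~\ref{read}). Second, for a suitable norm every such range of dimension at least
two crosses one of two fixed hypersurfaces (Proposition~\ref{cross}). Third, we iterate the
first step until the kernel is shown to be zero. The number of iterations is unbounded, so
they are arranged to correct their own errors.

Unexplained notation and terminology are those of \cite{BL,LT2}.

\section{Preliminary definitions}

All spaces are real. The norm of an operator $P$ with respect to a norm $N$ is written
$\|P\|_N$. Two norms are {\it $\delta$-close} if $(1+\delta)^{-1}N\le N'\le(1+\delta)N$, and
then
\begin{equation}\label{open}
\|P\|_N\le(1+\delta)^2\|P\|_{N'}.
\end{equation}
A set {\it embeds uniformly in Hilbert space} if it has an injection into a Hilbert space
which is uniformly continuous together with its inverse. For the unit ball of a Banach space
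this property does not depend on the choice of an equivalent norm.

We use the following known results.

\begin{theorem}\label{known}
\begin{itemize}
\item[$(i)$] \cite[Appendix A]{BL} A superreflexive space has an equivalent norm which is
both uniformly convex and uniformly smooth.
\item[$(ii)$] \cite{James} A real space which is not superreflexive contains, for every
$\e>0$, a plane $(1+\e)$-isomorphic to $\ell_\infty^2$.
\item[$(iii)$] \cite{Lind} In a reflexive space every separable subspace is contained in the
range of a contractive projection with separable range.
\item[$(iv)$] \cite{OS,Chaatit} The unit sphere, and hence the unit ball, of a separable
infinite dimensional Banach lattice of finite cotype is uniformly homeomorphic to that of
$\ell_2$.
\end{itemize}
\end{theorem}

From now until the end of the proof of Theorem~\ref{main}, $X$ is a separable superreflexive
space which contains a complemented copy of $\ell_2$ and whose ball embeds uniformly in
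Hilbert space. By Theorem~\ref{known}$(i)$ we may assume that
$$X=Y\oplus_2H,$$
where $H$ is a separable infinite dimensional Hilbert space and $Y$, possibly $\{0\}$, is
uniformly convex and uniformly smooth. The symbol $\|\cdot\|$ always refers to this norm, and
$|\cdot|$ to a Hilbertian norm. We write $h=h(x)$ for the $H$-component of $x$ and regard $H$
also as a subspace of $X^*$. Functions and operators defined on $H$ are extended to $X$ by
composition with $h$.

\begin{defn}
A {\it square} is the square of a continuous seminorm on $X$, that is, a continuous, convex,
even, $2$-homogeneous function. It is {\it regular} if it is Fr\'echet differentiable and its
derivative is uniformly continuous on bounded sets. A {\it test function} is a difference of
two regular squares.
\end{defn}

The function $\|x\|^2$ is a regular square. Bounded quadratic forms on $H$ are test functions.
If $Q$ is a bounded homogeneous polynomial of degree four on $H$, then $G(h)=Q(h)/|h|^2$, with
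$G(0)=0$, has a bounded second derivative off the origin. So $DG$ is Lipschitz, with a constant
depending only on the norm of $Q$. Hence $G(h)+C|h|^2$ is convex for large $C$, and $G$ is a
test function.

\begin{lem}\label{smooth}
For every square $p^2$ and every $\delta>0$ there is a regular square $q^2$ with
$q\le p\le(1+\delta)q$.
\end{lem}

\begin{proof}
Let $p\le C\|\cdot\|$ and put $q(x)^2=\inf_y\,(p(y)^2+n\|x-y\|^2)$. This is a square, and
$q^2\le p^2\le(1+C^2/n)q^2$. By the uniform smoothness of $\|\cdot\|$ we have
$q(x+z)^2+q(x-z)^2-2q(x)^2=o(\|z\|)$ uniformly for $x$ in bounded sets. For a convex function
this implies regularity.
\end{proof}

Given a projection $P$, we always denote its range by $E$.

\begin{defn}
A functional $f\in X^*$ is {\it $\eta$-null} if $|f(w)|\le\eta\|w\|$ for all $w\in\ker P$.
If $\f$ is a test function and $\ga>0$, a {\it $\ga$-crossing} of $\f$ is a point $x\in E$
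such that $\|x\|\le2$, $\f(x)=0$, and $D\f(x)d\ge\ga$ for some $d\in E$ with $\|d\|\le1$.
\end{defn}

\begin{defn}
A property of projections {\it can be imposed} if for every equivalent norm $N$ and every
$\delta>0$ there are a norm $N'$, $\delta$-close to $N$, and $c>0$ such that every projection
with $\|P\|_{N'}<1+c$ has the property.
\end{defn}

Suppose that all projections with $\|P\|_N<1+c$ have some property. By \eqref{open} this
remains true, with a smaller $c$, for all norms sufficiently close to $N$. Consequently
finitely many properties can be imposed one after another, without losing those which already
hold.

\section{Tools}

We begin with three elementary estimates.

\begin{lem}\label{basic}
Let $P$ be a projection on $X$.
\begin{itemize}
\item[$(a)$] If $\|P\|_N\le1+c$ and $x\in E$, then $N(x)^2\le N(x+w)^2+2cN(x)^2$ for all
$w\in\ker P$.
\item[$(b)$] Let $\Phi$ be differentiable on the closed ball of radius $t$ about $x$, with
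$\|D\Phi(y)-D\Phi(x)\|\le\omega$ there. If $\Phi(x)\le\Phi(x+w)+\beta$ for all $w\in\ker P$
with $\|w\|\le t$, then $D\Phi(x)$ is $(\omega+\beta/t)$-null.
\item[$(c)$] If $\|P\|\le1+\rho\le2$ and a unit vector $\xi\in H$ is $\eta$-null, then
$\|P\xi-\xi\|^2\le3\rho+6\eta$.
\end{itemize}
\end{lem}

\begin{proof}
Part $(a)$ holds because $x=P(x+w)$. Part $(b)$ is the mean value theorem, applied to $\pm w$.
In $(c)$ we have $\ip{\xi}{\xi-P\xi}\le3\eta$. Since $X=Y\oplus_2H$,
$$\|P\xi-\xi\|^2=\|P\xi\|^2-2\ip{\xi}{P\xi}+1\le(1+\rho)^2-2(1-3\eta)+1.\qedhere$$
\end{proof}

The next lemma detects the jump of the derivative of a norm.

\begin{lem}\label{jump}
Let $\f$ be a test function and $\ga,\eta>0$. The following property can be imposed: $D\f(x)$
is $\eta$-null at every $\ga$-crossing $x$ of $\f$.
\end{lem}

\begin{proof}
Write $\f=a-b$, where $a,b$ are regular squares. By Lemma~\ref{smooth} we may assume that the
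given norm $N$ has a regular square. Fix $\e>0$ so small that the norm defined by
$$(N')^2=N^2+\e\max(a,b)$$
is as close to $N$ as required. Let $\omega$ be a common modulus of continuity of
$D(N^2+\e a)$ and $D(N^2+\e b)$ on the ball of radius $4$.

Let $x$ be a $\ga$-crossing with direction $d$, and put $x_\pm=x\pm\la d\in E$. If $\la$ is
small, independently of $P$ and $x$, then $\f(x_+)\ge\ga\la/2$ and $\f(x_-)\le-\ga\la/2$.
Hence there is $t\in(0,\la]$, again independent of $P$ and $x$, such that $(N')^2$ equals
$N^2+\e a$ within distance $t$ of $x_+$, and equals $N^2+\e b$ within distance $t$ of $x_-$.

If $\|P\|_{N'}<1+c$, then by Lemma~\ref{basic}$(a)$,$(b)$ the functionals $D(N^2+\e a)(x_+)$
and $D(N^2+\e b)(x_-)$ are $(\omega(\la)+Cc/t)$-null, where $C$ depends only on $N'$. Their
difference is within $2\omega(\la)$ of $\e D\f(x)$. So $D\f(x)$ is
$\e^{-1}(4\omega(\la)+2Cc/t)$-null. Choose first $\la$ and then $c$ small.
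\end{proof}

At a crossing one can in fact control the derivative of any prescribed function, not only that
of $\f$.

\begin{prop}\label{read}
Let $\f$ be a test function, $p$ a continuous seminorm and $\ga,\eta>0$. The following
property can be imposed: at every $\ga$-crossing $x$ of $\f$,
\begin{equation}\label{orth}
p(x)^2\le p(x+w)^2+\eta\qquad(w\in\ker P,\ \|w\|\le1).
\end{equation}
Consequently, for any test function $g$ one can impose that $Dg(x)$ is $\eta$-null at every
$\ga$-crossing $x$ of $\f$.
\end{prop}

\begin{proof}
By Lemma~\ref{smooth} we may assume that $p^2$ and the square of the given norm $N$ are
regular. Let $p^2\le C_1N^2$. The constants below depend only on $N,p,\f$ and $\ga$.

There is $r\in(0,1]$ such that for every $\ga$-crossing $x$, with direction $d$, the function
$t\mapsto\f(x+td)$ has derivative at least $3\ga/4$ on $[-r,r]$. Let $\tau>0$ be small. Then
each of the test functions
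$$\f+\tau p^2,\qquad \f+sN^2\quad(0\le s\le C_1\tau)$$
has derivative at least $\ga/2$ along this segment. Each has exactly one zero on it, at
distance at most $C\tau$ from $x$. By homogeneity, one half of this zero is a $\ga/4$-crossing
of the function in question.

Let $x'$ be the zero of $\f+\tau p^2$. It is also the zero of $\f+s'N^2$, where
$s'=\tau p(x')^2/N(x')^2\in[0,C_1\tau]$. Fix a finite $\zeta$-net $S$ in $[0,C_1\tau]$ and take
$s\in S$ with $|s-s'|\le\zeta$. The zero $x''$ of $\f+sN^2$ satisfies $\|x''-x'\|\le C\zeta$,and
\begin{align*}
\tau Dp^2(x')={}&D(\f+\tau p^2)(x')-D(\f+sN^2)(x'')\\
&+sDN^2(x'')+\big(D\f(x'')-D\f(x')\big).
\end{align*}

Fix $\tau$ first. Next choose $\zeta$ so that the last term has norm at most $\tau\eta/8$.
Impose the conclusion of Lemma~\ref{jump} for $\f+\tau p^2$ and for the finitely many functions
$\f+sN^2$, $s\in S$, so that the first two terms are $\tau\eta/8$-null. Do this with a norm so
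close to $N$, and with $c$ so small, that the third term is also $\tau\eta/8$-null; this is
possible by Lemma~\ref{basic}$(a)$,$(b)$. Then $Dp^2(x')$ is $\eta/2$-null. By convexity
$p(x')^2\le p(x'+w)^2+\eta/2$ for $w$ as in \eqref{orth}. Since $\|x-x'\|\le C\tau$, this gives
\eqref{orth} if $\tau$ was chosen small enough.

For the last statement apply \eqref{orth}, with a smaller $\eta$, and Lemma~\ref{basic}$(b)$ to
the two regular squares whose difference is $g$.
\end{proof}

The uniform embedding of the ball is used only in the following lemma.

\begin{lem}\label{theta}
Let $Z$ be a subspace of $X$ and $0<\la\le1$. There is an odd, uniformly continuous map
$\Theta$ from the unit sphere $S_Z$ into the unit ball of $\ell_2$ such that
$$0.95\sum a_i^2\le\Big|\sum_{i=0}^8a_i\Theta(u_i)\Big|^2\le1.05\sum a_i^2$$
for all scalars $a_i$, whenever $u_0,\dots,u_8\in S_Z$ satisfy $\|u_i\pm u_j\|\ge\la$ for
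$i\ne j$.
\end{lem}

\begin{proof}
Let $\iota$ be a uniform embedding of $S_Z$ in Hilbert space. The Gaussian kernel is positive
definite \cite{Sch}. So for each $T>0$ there is a map $\Gamma:S_Z\to\ell_2$ with
$$\ip{\Gamma(u)}{\Gamma(u')}=\exp(-T|\iota(u)-\iota(u')|^2),$$
and it is uniformly continuous. For large $T$ this inner product is at most $1/200$ whenever
$\|u-u'\|\ge\la$. Put $\Theta(u)=(\Gamma(u)-\Gamma(-u))/\sqrt2$. Then $|\Theta(u)|\le1$, and
every entry of the Gram matrix of the vectors $\Theta(u_i)$ is within $1/200$ of the
corresponding entry of the identity matrix.
\end{proof}

\section{Main results}

Our first task is to produce a crossing. Split $H$ into three infinite dimensional parts,
$H=K\oplus L_1\oplus L_2$. Put $L=L_1\oplus L_2$ and $Z=Y\oplus_2K$, and identify $K$ with the
Hilbertian tensor product $L\otimes L\otimes L$. We write $k,l,l_1,l_2,v$ for the components of
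$x$ in $K,L,L_1,L_2,Z$. Thus $\|x\|^2=\|v\|^2+|l|^2$ and $h=k+l$. Let
$$G(h)=\frac{\ip{k}{l\otimes l\otimes l}}{|h|^2}.$$
Direct differentiation shows that the $L$-component of the gradient of $G$ satisfies
\begin{equation}\label{gradG}
|\nabla_LG(h)|\le5|l|.
\end{equation}
Fix $0<\e\le1/2000$ so small that $\frac12|h|^2+\e G(h)$ is convex, and put
$$N_1(x)^2=\|x\|^2+\e G(h).$$
Then $N_1$ is a norm, it is $\e$-close to $\|\cdot\|$, and $N_1^2$ is regular.

\begin{lem}\label{notinL}
There are $s_1\in(0,1]$ and $c_1>0$ such that the range of every projection of rank at least
two with $\|P\|_{N_1}<1+c_1$ contains a unit vector with $\|v\|\ge s_1$.
\end{lem}

\begin{proof}
Suppose that $\|P\|_{N_1}<1+c$ and that $\|v(x)\|\le s\|x\|$ on $E$. We write $o(1)$ for
quantities which tend to $0$ as $s,c\to0$, uniformly in $P$. The space $l(E)$ contains two
orthonormal vectors $a,b$. Every unit vector $u$ of their span is within $o(1)$ of $E$, and
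$DN_1^2(u)=2u+\e u^{\otimes3}$. By Lemma~\ref{basic}$(a)$,$(b)$ and regularity, this functional
is $o(1)$-null.

Apply this to $a$, $b$ and $u=(a+b)/\sqrt2$. Since $a+b-\sqrt2u=0$, the vector
$$g=a^{\otimes3}+b^{\otimes3}-\sqrt2\,u^{\otimes3}\in K$$
is $o(1)$-null, and so $\ip{g}{g-Pg}=o(1)$. But $|g|^2=2$, while
$|\ip{g}{Pg}|\le|g|\,\|v(Pg)\|=o(1)$. This is impossible when $s$ and $c$ are small.
\end{proof}

Put $s=s_1/20$ and define two test functions,
$$\f_1(x)=\|v\|^2-s^2|l|^2,\qquad \f_2(x)=|l_1|^2-\tfrac14|l_2|^2.$$

\begin{prop}\label{cross}
There are a norm $N$, which is $2\e$-close to $\|\cdot\|$, and $c,\ga>0$ such that every
projection of rank at least two with $\|P\|_N<1+c$ has a $\ga$-crossing $x$ of $\f_1$ or of
$\f_2$ with $|h(x)|\ge\ga$.
\end{prop}

\begin{proof}
{\it The norm.} Let $M=5/s$, and let $\omega$ be the modulus of continuity of $DN_1^2$ on the
ball of radius $M$. Choose $0<\la_1\le1/32$ with $3\omega(8M\la_1)\le1/2000$. Let
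$\Theta_1:S_Z\to L_1$ be given by Lemma~\ref{theta} for $\la=\la_1/2$. Choose
$0<\la_2\le\la_1$ so small that
\begin{equation}\label{slow}
|n\Theta_1(u)-\Theta_1(u')|\le\tfrac1{600}\quad\text{if}\quad
|n-1|\le8\la_2,\ \|u-u'\|\le16\la_2.
\end{equation}
Let $\Theta_2:S_Z\to L_2$ be given by Lemma~\ref{theta} for $\la=\la_2/2$, and put
$\Theta=\Theta_1+\Theta_2$.

Denote by $Ju$ the norming functional of $u\in S_Z$. For $\kappa>0$ define
\begin{align*}
p(x)&=\sup_{u\in S_Z}\big(\ip{Ju}{v}+\kappa\ip{\Theta(u)}{l}\big),\\
N(x)^2&=N_1(x)^2+\tfrac12\big(p(x)^2-\|v\|^2\big).
\end{align*}
Since $J$ and $\Theta$ are odd, $p$ is a seminorm, and $|p(x)-\|v\||\le\sqrt2\,\kappa|l|$. If
$y$ is the $Y$-component of $x$, then $N(x)^2$ is the sum of the convex functions
$\frac12(p(x)^2+\|y\|^2+|l|^2)$ and $\frac12|h|^2+\e G(h)$. So $N$ is a norm.

We take $c=\kappa^4$ and $\kappa$ small. In the rest of this proof $o(\cdot)$ and $O(\cdot)$
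refer to $\kappa\to0$ and are uniform in all other choices. Let $P$ have rank at least two and
$\|P\|_N<1+c$. For small $\kappa$ Lemma~\ref{notinL} applies to $P$, so there is a unit vector
$x_1\in E$ with $\|v(x_1)\|\ge20s$.

\medskip
{\it Case 1: some unit vector $x_0\in E$ has $\|v(x_0)\|\le s/4$.} For $0\le t\le1/5$ put
$\psi(t)=\|v(x_0+tx_1)\|$ and $\chi(t)=|l(x_0+tx_1)|$. Then $0.7\le\chi\le1.2$ and
$|\chi'|\le1$. We have $\psi(0)<s\chi(0)$ and $\psi(1/5)\ge3.75s>s\chi(1/5)$. Thus
$\psi(t_0)=s\chi(t_0)$ for some $t_0\in(0,1/5)$. Since $\psi$ is convex,
$\psi'(t_0)\ge5(0.7s-0.25s)=2.25s$. At $x=x_0+t_0x_1$ we get $\f_1(x)=0$ and
$$D\f_1(x)x_1=2\psi(t_0)\big(\psi'(t_0)-s\chi'(t_0)\big)\ge s^2.$$
So $x$ is an $s^2$-crossing of $\f_1$, and $|h(x)|\ge0.7$.

\medskip
{\it Case 2: $\|v(x)\|\ge s\|x\|/4$ for all $x\in E$.} We first construct two functionals in
the range of $P^*$ whose $L$-components point in different directions. Then we transfer them to
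$E$.

Take a plane $V\subset E$ and an Auerbach basis $v_0,v_1$ of $v(V)$. For $0\le t\le1/4$ let
$z_t\in V$ be the point with $v(z_t)=v_0+tv_1$. Put $n_t=\|v_0+tv_1\|\in[1,1+t]$ and
$u_t=v(z_t)/n_t$. Then $\|z_t\|\le M$, $\|z_t-z_0\|\le Mt$ and $\|u_t-u_0\|\le2t$. Testing with
the functionals $v_1^*-t'v_0^*$ and $v_0^*$ gives
\begin{equation}\label{sep}
\|u_t-u_{t'}\|\ge|t-t'|/2,\qquad\|u_t+u_{t'}\|\ge1.
\end{equation}

Let $f_t$ be the image under $P^*$ of a subgradient of $N^2$ at $z_t$. Then
$$N(z_t)^2+f_t(y)\le N(z_t+Py)^2\le(1+c)^2N(z_t+y)^2$$
for all $y\in X$, and so
\begin{equation}\label{subgr}
f_t(y)\le N(z_t+y)^2-N(z_t)^2+O(\kappa^4)\qquad(\|y\|\le1).
\end{equation}
On bounded sets $N^2=N_1^2+O(\kappa)$. Taking $\|y\|=\sqrt\kappa$ in \eqref{subgr} we get
\begin{equation}\label{rough}
\|f_t-DN_1^2(z_t)\|=o(1).
\end{equation}

We need a sharper estimate on $L$. Let $y\in L$, $|y|\le1$, and $\tau=\kappa^2$. In the
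supremum defining $p(z_t+\tau y)$ it is enough to use those $u$ for which
$\ip{Ju}{u_t}\ge1-O(\kappa)$. By uniform convexity these satisfy $\|u-u_t\|=o(1)$. Since
$\Theta$ is uniformly continuous,
$$p(z_t+\tau y)-p(z_t)\le\tau\kappa\big(\ip{\Theta(u_t)}{y}+o(1)\big).$$
Also, the left side is $O(\tau\kappa)$ in absolute value, $p(z_t)=n_t+O(\kappa)$, and $DN_1^2$
is Lipschitz along $L$. Applying \eqref{subgr} to $\pm\tau y$ we conclude that the restriction
of $f_t$ to $L$ is
\begin{equation}\label{fine}
f_t|_L=2l(z_t)+\e\nabla_LG(h(z_t))+\kappa n_t\Theta(u_t)+o(\kappa).
\end{equation}

Let $\la\in\{\la_1,\la_2\}$ and $t_i=i\la$ for $0\le i\le8$. The vector
$|h(z_t)|^4\nabla_LG(h(z_t))$ is a polynomial in $t$ of degree at most five. So the vectors
$\nabla_LG(h(z_t))$ span a space of dimension at most six. Hence there are scalars
$a_0,\dots,a_8$ with $\sum a_i^2=1$ and
$$\sum a_i=0,\qquad\sum a_it_i=0,\qquad\sum a_i\nabla_LG(h(z_{t_i}))=0.$$
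The first two equations give $\sum a_iz_{t_i}=0$. Put $g=\sum a_if_{t_i}$, so that $P^*g=g$. By
\eqref{rough}, the equation $\sum a_i=0$ and the choice of $\la_1$, we have $\|g\|\le1/1000$
for small $\kappa$. By \eqref{fine},
$$g|_L=\kappa\xi,\qquad\xi=\sum a_in_{t_i}\Theta(u_{t_i})+o(1).$$
Write $\xi=\xi_1+\xi_2$ with $\xi_j\in L_j$. Lemma~\ref{theta}, \eqref{sep} and \eqref{slow}
show that for small $\kappa$
\begin{equation}\label{xi}
0.9\le|\xi_2|\le1.3,\qquad
\begin{cases}0.9\le|\xi_1|\le1.3&\text{in the case }\la=\la_1,\\
|\xi_1|\le0.01&\text{in the case }\la=\la_2.\end{cases}
\end{equation}

Now we pass to $E$. Let $A>0$ be such that $Ag$ has norm $2$ in the dual of $(X,N)$. Then
$A\ge1200$. By reflexivity there is $x$ with $N(x)=1$ and $Ag(x)=2$. Put $e=Px$. Then
$Ag(e)=2$ and $N(e)\le1+c$. For every $y$,
$$Ag(y)\le2N(e+y)-2\le N(e+y)^2-1\le N(e+y)^2-N(e)^2+3c.$$
Take $y\in L$ with $|y|=\kappa^2$. Using $p(e)\le3$,
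$|p(e+y)-p(e)|\le\sqrt2\,\kappa|y|$ and \eqref{gradG}, we obtain for small $\kappa$
$$|A\kappa\xi-2l(e)|\le5\e|l(e)|+6\kappa.$$
Since $|\xi|\le2$, this implies $|l(e)|\le2A\kappa$, and then
$$\Big|\frac{2l(e)}{A\kappa}-\xi\Big|\le10\e+\frac6A\le0.01.$$
Together with \eqref{xi} this gives $\f_2(e)\ge\kappa^2$ in the case $\la=\la_1$, and
$\f_2(e)\le-\kappa^2$ in the case $\la=\la_2$. Call these two points $e_+$ and $e_-$. Both lie
in $E$ and have norm at most $2$.

The polynomial $q(t)=\f_2(e_-+t(e_+-e_-))$ has degree at most two and a root $r\in(0,1)$. Write
$q(t)=(t-r)q_1(t)$ with $q_1$ affine. Then $q_1(0)\ge\kappa^2$ and $q_1(1)\ge\kappa^2$, so
$q'(r)=q_1(r)\ge\kappa^2$. Thus $x=e_-+r(e_+-e_-)$ is a $\kappa^2/4$-crossing of $\f_2$, with
direction $(e_+-e_-)/4$. Since $\|D\f_2(x)\|\le2|h(x)|$, we also have $|h(x)|\ge\kappa^2/8$.

In both cases the conclusion holds with $\ga=\min(s^2,\kappa^2/8)$.
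\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $X$ be a separable superreflexive real Banach space which contains a complemented copy of
$\ell_2$ and whose unit ball embeds uniformly in Hilbert space. Then there are an equivalent
norm $N$ on $X$ and $c>0$ such that
$$\|P\|_N\ge1+c$$
for every projection $P\ne I$ of rank at least two. The norm $N$ can be taken uniformly convex
and uniformly smooth.
\end{theorem}

\begin{proof}
Let $(e_k)_{k\ge0}$ be the unit vector basis of $\ell_2$. For $u=\sum u_ke_k$ put
$t_k(u)=\sum_{j\ge k}u_j^2$, and define two bounded cubic polynomials from $\ell_2$ to itself,
$$T(u)=\sum_{k\ge1}u_kt_k(u)e_{k-1},\qquad T_0(u)=u_0|u|^2e_0.$$
The map $T$ shifts a vector to the left and at the same time damps its tail. For $|u|=1$,
\begin{equation}\label{T}
|T(u)|^2\ge\tfrac13-u_0^2,\qquad t_n(T(u))\le t_{n+1}(u)^3.
\end{equation}
The first inequality holds because $\sum_{k\ge0}u_k^2t_k(u)^2$ is an upper Riemann sum for
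$\int_0^1t^2\,dt$. The second holds because $t_k(u)$ decreases with $k$.

\medskip
{\it The choice of the norm.} Let $U_i,V_i:\ell_2\to H$, $1\le i\le m$, be isometric
embeddings whose $2m$ ranges are mutually orthogonal. Indices are read modulo $m$, and $m\ge2$.
Let $W:H\to\ell_2$ be a surjective isometry. Consider the test functions
$\psi_i(x)=\ip{U_i^*x}{V_i^*x}$ and
\begin{equation}\label{tests}
\frac{\ip{U_{i+1}^*x}{R(U_i^*x)}}{|h|^2},\qquad
\frac{\ip{V_{i+1}^*x}{R(U_i^*x)}}{|h|^2}\qquad(R=T\text{ or }T_0).
\end{equation}
The derivatives of the functions \eqref{tests} are Lipschitz with an absolute constant
$\Lambda$. Put $\al=1/200$. Choose $\theta\in(0,\al]$ small, then $\rho,\eta>0$ small and $m$
large, so that
\begin{equation}\label{const}
\begin{gathered}
3\rho+24(\eta+6\Lambda\theta)\le\al^2,\qquad 3\rho+48\eta\le\theta^2,\\
3\rho+6(\eta+m^{-1/2})\le\al^2.
\end{gathered}
\end{equation}

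Start from the norm and the number $\ga$ given by Proposition~\ref{cross}, with $\e$ so small
that all projections under consideration satisfy $\|P\|\le1+\rho$. Then impose the following
properties for $1\le i\le m$.

\begin{itemize}
\item[(I)] At every $\ga$-crossing $x$ of $\f_1$ or $\f_2$, the vectors $(U_iW+W^*U_i^*)h(x)$
and $(V_iW+W^*V_i^*)h(x)$ are $\eta\ga$-null.
\item[(II)] At every $\frac14$-crossing $x$ of $\psi_i$, the vector $U_iU_i^*x$ and the
derivatives at $x$ of the four functions \eqref{tests} are $\eta$-null.
\item[(III)] Let $(f_k)_{k\ge0}$ be one of the following four sequences in the unit ball of
$X^*$: the zero sequence, $(U_ie_{k+1})$, $(V_ie_{k+1})$, or a fixed dense sequence. If $\psi_i$
has a $\frac14$-crossing $x$ with $\|x-U_ie_k\|\le6\al$, then $U_ie_k+f_k/4$ is $\eta$-null.
\end{itemize}

Properties (I) and (II) involve the derivatives of finitely many test functions, so
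Proposition~\ref{read} applies. For (III), put $g_k=U_ie_k+f_k/4$ and consider the seminorm
$p(y)=\sup_k|g_k(y)|$. If $\|y-U_ie_k\|\le0.1$, then $g_k(y)\ge0.625$, while $|g_j(y)|\le0.375$
for $j\ne k$. So $p^2=g_k^2$ on this ball, and $Dp^2(x)=2g_k(x)g_k$. Thus (III) follows, for
all $k$ at once, from \eqref{orth} with a sufficiently small error and
Lemma~\ref{basic}$(b)$.

We obtain a norm $N$ and $c>0$ such that every projection $P$ of rank at least two with
$\|P\|_N<1+c$ satisfies $\|P\|\le1+\rho$, the conclusion of Proposition~\ref{cross}, and
(I)--(III). Fix such a $P$. We will show that $P=I$.

For a unit vector $u\in\ell_2$ put
$$a_i(u)=\|PU_iu-U_iu\|,\qquad b_i(u)=\|PV_iu-V_iu\|.$$
We say that $u$ is {\it fair at $i$} if $a_i(u)\le\al$ and $b_i(u)\le\al$. We say that $u$ is
{\it good at $i$} if $a_i(u)\le\theta$ and $b_i(u)\le1/4$. A vector is fair, or good, if it is
so at some $i$.

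\medskip
{\it Step 1: if $a=a_i(u)\le\al$ and $b_i(u)\le1/4$, then $\psi_i$ has a $\frac14$-crossing
within distance $6a$ of $U_iu$.}
Put $x_0=PU_iu$ and $d=PV_iu$. Then $|\psi_i(x_0)|\le2a$ and $\|d\|\le5/4$. Also
$D\psi_i(U_iu)d=\ip{u}{V_i^*d}\ge3/4$. For $|t|\le4a$ the point $x_0+td$ is within $6a$ of
$U_iu$, and the derivative of $\psi_i$ along $d$ is at least $1/2$ there. So $\psi_i$ vanishes
at one of these points, and this point is a $\frac14$-crossing with direction $d/\|d\|$.

\medskip
{\it Step 2: there is a fair vector.}
Let $x$ be the crossing given by Proposition~\ref{cross}, and let $h=h(x)$. Choose $i$ with
$|U_i^*h|^2+|V_i^*h|^2\le|h|^2/m$, and put $u=Wh/|h|$. Since $|h|\ge\ga$, (I) shows that $U_iu$
and $V_iu$ are $(\eta+m^{-1/2})$-null. By Lemma~\ref{basic}$(c)$ and \eqref{const}, $u$ is fair
at $i$.

\medskip
{\it Step 3: every fair vector is within $12\al$ of a good vector.}
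Let $u$ be fair at $i$, and let $x$ be the crossing from Step~1. Put $u'=U_i^*x/|U_i^*x|$. Then
$|u'-u|\le12\al$, and $U_iu'$ is $2\eta$-null by (II). So $a_i(u')\le\theta$ by
Lemma~\ref{basic}$(c)$ and \eqref{const}. Moreover $b_i(u')\le\al+3\cdot12\al\le1/4$.

\medskip
{\it Step 4: if $u$ is good, $R\in\{T,T_0\}$ and $|R(u)|\ge1/4$, then $R(u)/|R(u)|$ is fair.}
Let $u$ be good at $i$. By Step~1 there is a $\frac14$-crossing of $\psi_i$ within $6\theta$ of
$U_iu$. At the point $U_iu$ the derivatives of the two functions \eqref{tests} are
$U_{i+1}R(u)$ and $V_{i+1}R(u)$. By (II) these vectors are $(\eta+6\Lambda\theta)$-null. After
normalization they are $4(\eta+6\Lambda\theta)$-null, and Lemma~\ref{basic}$(c)$ and
\eqref{const} show that $R(u)/|R(u)|$ is fair at $i+1$.

\medskip
{\it Step 5: $e_0$ is fair.}
Good vectors exist by Steps 2 and 3. By Step~4, applied to $T_0$, it is enough to find a good
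vector with $|u_0|\ge1/4$. Suppose there is none. Let $n\ge0$ be the least integer such that
some good vector $u$ has $t_{n+1}(u)\le1/16$. Then $n\ge1$, because $t_1(u)>15/16$ for every
good $u$. By \eqref{T} we have $|T(u)|\ge1/2$, and the vector $u'=T(u)/|T(u)|$ satisfies
$t_n(u')^{1/2}\le1/32$. By Steps 4 and 3 there is a good vector $u''$ within $12\al$ of $u'$.
Then
$$t_n(u'')^{1/2}\le\tfrac1{32}+12\al<\tfrac14,$$
which contradicts the minimality of $n$.

\medskip
{\it Step 6: $P=I$.}
Let $e_0$ be fair at $i$. Suppose that $e_k$ is fair at $i$. By Step~1 and (III), the
functional $U_ie_k+f_k/4$ is $\eta$-null for each of the four sequences. Subtracting the
functional which comes from the zero sequence, we see that $f_k$ is $8\eta$-null for each of
the other three. In particular $U_ie_{k+1}$ and $V_ie_{k+1}$ are $8\eta$-null. So $e_{k+1}$ is
fair at $i$, by Lemma~\ref{basic}$(c)$ and \eqref{const}.

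By induction, every term of a dense sequence in the unit ball of $X^*$ is $8\eta$-null. Hence
$\|w\|\le8\eta\|w\|$ for all $w\in\ker P$. Since $8\eta<1$, the kernel of $P$ is zero.

\medskip
Finally, by \eqref{open} the conclusion survives a small change of the norm. Make $N^2$ regular
by Lemma~\ref{smooth}, and then add a small multiple of $\|\cdot\|^2$. The resulting norm is
uniformly convex and uniformly smooth.
\end{proof}

The norm just constructed can be taken arbitrarily close to the norm of $Y\oplus_2H$. The case
$Y=\{0\}$ gives the following.

\begin{cor}\label{hilbert}
For every $\delta>0$ there are a norm on $\ell_2$, $\delta$-close to the usual one, and $c>0$
such that every nontrivial projection has norm at least $1+c$. In particular, in this norm no
plane and no hyperplane is the range of a projection of norm less than $1+c$, and every basis
has basis constant at least $1+c$.
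\end{cor}

Two of the hypotheses of Theorem~\ref{main} cannot be removed.

\begin{prop}\label{converse}
If $X$ is an infinite dimensional real Banach space and $\sigma(X)>1$, then $X$ is separable
and superreflexive.
\end{prop}

\begin{proof}
By the Hahn--Banach theorem, a plane which is $(1+\e)$-isomorphic to $\ell_\infty^2$ is the
range of a projection of norm at most $1+\e$. So $X$ is superreflexive by
Theorem~\ref{known}$(ii)$. If it were not separable, Theorem~\ref{known}$(iii)$ would give a
nontrivial contractive projection.
\end{proof}

\begin{cor}\label{ri}
A real rearrangement invariant function space on $[0,1]$ has an equivalent norm with $\sigma>1$
if and only if it is superreflexive. In particular, a real Orlicz space $L_M[0,1]$ has such a
norm if and only if it is reflexive, and $L_p[0,1]$ has one if and only if $1<p<\infty$.
\end{cor}

\begin{proof}
Necessity is Proposition~\ref{converse}. A superreflexive rearrangement invariant space $X$ is
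order continuous, hence separable. Its ball embeds uniformly in Hilbert space by
Theorem~\ref{known}$(iv)$. It is $p$-convex and $q$-concave for some $1<p\le q<\infty$, so that
$L_q\subset X\subset L_p$ \cite[Sections 1.f and 2.b]{LT2}. By the Khintchine inequality the
Rademacher functions then span a complemented copy of $\ell_2$, and Theorem~\ref{main} applies.
For the second statement recall that a reflexive Orlicz space has an equivalent uniformly
convex norm \cite{Chen}.
\end{proof}

\begin{rem}
By Theorem~\ref{known}$(iv)$, Theorem~\ref{main} applies to $Y\oplus\ell_2$ for every separable
superreflexive Banach lattice $Y$, for instance for every reflexive Orlicz sequence space. It
also applies to the real Schatten classes $S_p$, $1<p<\infty$. There a row spans a complemented
copy of $\ell_2$, and the noncommutative Mazur map \cite{Ricard} embeds the ball uniformly in
Hilbert space.

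We have not been able to decide whether the other two hypotheses of Theorem~\ref{main} are
needed. If they are not, then the existence of an equivalent norm with $\sigma>1$ characterizes
separable superreflexive spaces among infinite dimensional ones. The Hilbertian summand is used
most seriously in \eqref{fine}, where the first two terms lie in a space of bounded dimension
and can be cancelled exactly. Our proof therefore does not cover $\ell_p$ for $p\ne2$, or any
Orlicz sequence space without a complemented copy of $\ell_2$.
\end{rem}

\end{document}
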